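\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\calU}{\mathcal U}
\newcommand{\calC}{\mathcal C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\bF}{\mathbf F}
\newcommand{\dcf}{\operatorname{DCF}}
\newcommand{\acf}{\operatorname{ACF}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\mr}{\operatorname{RM}}
\newcommand{\acl}{\operatorname{acl}}
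\newcommand{\tp}{\operatorname{tp}}

\title{Differential-algebraic permutation groups of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The infinite definably primitive permutation groups in differentially closed fields of characteristic zero, with finitely many commuting derivations, are classified without any assumption on rank or connectedness. It is deduced that such a group has a base of size at most $n+2$, where $n$ is the typical differential dimension of the set acted on. This bound is optimal. The geometric Borovik--Cherlin conjecture of Freitag, Jimenez and Moosa is proved, with a necessary correction to its description of the field involved. Their bound on the Morley powers witnessing nonorthogonality of two types is extended to infinite rank for one derivation, and shown not to extend for several.
\end{abstract}

\maketitle
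\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
When the solutions of one system of algebraic differential equations can be expressed through those of another, the ambiguity in doing so is measured by a binding group, which is itself defined by differential equations. Restrictions on how such groups act thus become statements about algebraic relations among solutions. Freitag, Jimenez and Moosa~\cite{FJM} developed this connection for groups of finite rank. But the general solution of a partial differential equation usually involves arbitrary functions, and then groups of infinite rank appear. The purpose of this article is to remove the rank hypothesis.

We work in a saturated model $(\calU,\Delta)$ of $\dcf_{0,m}$, where $\Delta=\{\delta_1,\dots,\delta_m\}$ and $m\geq1$, with field of total constants $\calC$. Definability allows parameters, and $U$ denotes Lascar rank. A \emph{permutation group} $(G,S)$ is a faithful transitive definable action of a definable group. A \emph{quotient} of it is the image of $S$ under a definable $G$-equivariant map, together with the group that $G$ induces on that image. If the Kolchin polynomial of $S$ has leading term $nt^\ell/\ell!$, then $\ell$ is the \emph{$\Delta$-type} of $S$ and $n$ is its \emph{typical dimension}.

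Our results are as follows.

\subsection{Definably primitive permutation groups}
We call $(G,S)$ \emph{definably primitive} if its point stabilisers are maximal proper definable subgroups. By~\cite[Theorem~A]{FJM}, a connected such group of finite rank consists of the $\calC$-points of an algebraic permutation group. In infinite rank it is not enough to replace $\calC$ by another definable field, even when $m=1$. One new example is the group of maps $x\mapsto ax+b$ on $\calU$ with $\delta(\delta a/a)=0$. Another is $\PGL_n(\calU)$ acting by gauge transformations on traceless linear systems $\delta y=Ay$, with stabiliser $\PGL_n(\calC)$. We show that all new examples are of these two kinds.

Call an algebraic group $E$ \emph{adjoint} if $E^\circ$ is a nontrivial product of centreless simple algebraic groups and has trivial centraliser in $E$. We always take such a group in its split form over $\Q$.

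\begin{customthm}{A}\label{A}
Up to definable isomorphism, the infinite definably primitive permutation groups in $\dcf_{0,m}$ are exactly the following, where $F$ is a definable subfield of $\calU$.
\begin{itemize}
\item[(I)] \emph{Affine type:} $F^n\rtimes H$ acting on $F^n$. Here $H\leq\GL_n(F)$ is definable, irreducible, and not $\GL_n(F)$-conjugate into $\GL_n(F')$ for any definable subfield $F'\subsetneq F$.
\item[(II)] \emph{Algebraic type:} $E(F)$ acting on $E(F)/M(F)$. Here $E$ is adjoint, $M$ is a maximal proper algebraic subgroup over $F$ containing no nontrivial normal subgroup of $E$, and $F=\calC$ if $M$ is finite.
\item[(III)] \emph{Subfield type:} $E(F)$ acting on $E(F)/E(F')$. Here $E$ is adjoint and permutes the simple factors of $E^\circ$ transitively, and $F'$ is a maximal proper definable subfield of $F$.
\end{itemize}
\end{customthm}

This is proved in Section~\ref{sec:prim}. Finite rank forces $F=\calC$, so that we recover the theorem of~\cite{FJM}, now also for disconnected groups. The proof there rests on the finite Morley rank O'Nan--Scott theorem of Macpherson and Pillay~\cite{MP}. We keep the division into abelian and nonabelian socle, and the use of Cassidy's theorem~\cite{Cassidy}, but replace the finite rank tools by an analysis of Zariski closures and definable matrix rings.

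\subsection{Base size}
Let $b(G,S)$ be the least size of a \emph{base}, that is, of a subset of $S$ with trivial pointwise stabiliser. Borovik and Deloro~\cite{BD} conjectured a bound linear in $\mr(S)$ for connected definably primitive groups of finite Morley rank. In differentially closed fields this is~\cite[Theorem~B]{FJM}, with an unspecified constant, for which $16$ suffices in large dimension. We obtain the optimal bound, in every rank.

\begin{customthm}{B}\label{B}
Suppose $(G,S)$ is infinite and definably primitive, and $S$ has $\Delta$-type $\ell$ and typical dimension $n$. Then $U(S)=\omega^\ell n$ and $b(G,S)\leq n+2$.
\end{customthm}

Equality holds for $\PGL_{n+1}(F)$ on $\PP^n(F)$. For simple algebraic groups, base sizes were determined case by case by Burness, Guralnick and Saxl~\cite{BGS}, on whose work~\cite{FJM} relies. Our argument, in Section~\ref{sec:base}, is uniform and does not use their results. We also show that, without primitivity, the base size of a binding group cannot be bounded by the order and degree of the equations. These are the invariants suggested in connection with~\cite[Question~1.1]{FJM}.

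\subsection{Multiple transitivity and the geometric Borovik--Cherlin conjecture}
A connected permutation group $(G,S)$ is \emph{generically $\mu$-transitive} if $G$ has a generic orbit on $S^\mu$. As we explain in Section~\ref{sec:mt}, it makes no difference whether genericity refers to Morley rank or to the Kolchin topology. Borovik and Cherlin~\cite{BC} conjectured that, in finite Morley rank, only the projective groups are generically $(\mr(S)+2)$-transitive. This was proved in $\acf_0$ by Freitag and Moosa~\cite{FM}, for finite rank differential-algebraic groups in~\cite[Theorem~C]{FJM}, and recently in all algebraically closed fields by Karhum\"aki and Ramsey~\cite{KR}.

An infinite-dimensional version is proposed in~\cite[Conjecture~4.5]{FJM}. It concerns groups that are \emph{strongly connected} in the sense of Cassidy and Singer~\cite{CS}: $G$ is connected, and $G/L$ has the same $\Delta$-type as $G$ for every proper definable subgroup $L$. It was left open there even for $m=1$. We prove it, together with a version for Lascar rank.

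\begin{customthm}{C}\label{C}
Let $(G,S)$ be a connected permutation group and $n>0$ an integer. Suppose that either
\begin{itemize}
\item[(1)] $G$ is strongly connected of $\Delta$-type $\ell$ and $S$ has typical dimension $n$, or
\item[(2)] $U(S)=\omega^\ell n$.
\end{itemize}
If $(G,S)$ is generically $(n+2)$-transitive, then it is definably isomorphic to $\PGL_{n+1}(F)$ acting on $\PP^n(F)$, where $F$ is the field of constants of $m-\ell$ linearly independent commuting derivations in $\Span_{\calU}(\Delta)$.
\end{customthm}

The conjecture was formulated with $\Span_{\calC}(\Delta)$. The two formulations agree when $m=1$. In general the larger span is needed; see Remark~\ref{rem:span}.

\subsection{Nonorthogonality}
For nonorthogonal types $p,q$ of finite Lascar ranks $n,n'$, \cite[Theorem~D]{FJM} says that the Morley powers $p^{(n+3)}$ and $q^{(n'+3)}$ are not weakly orthogonal. In Section~\ref{sec:orth} we determine what remains of this in infinite rank.

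\begin{customthm}{D}\label{D}
Let $p,q$ denote complete types over an algebraically closed differential field $k$.
\begin{itemize}
\item[(1)] Let $N$ be the largest coefficient in the Cantor normal form of $U(p)$. If $p$ is nonorthogonal to a $k$-definable set $Y$, then $p^{(N+3)}$ is not weakly orthogonal to $Y$.
\item[(2)] Suppose $m=1$, $U(p)=\omega r+n$ and $U(q)=\omega r'+n'$. If $p\not\perp q$, then $p^{(n+3)}\not\perp^w q^{(n'+3)}$.
\item[(3)] Suppose $m\geq2$. For every $s\geq1$ there are $k$ and $p\not\perp q$, with $U(p)=\omega^{m-1}+1$ and $U(q)=\omega^{m-1}$, such that $p^{(s)}\perp^w q^{(j)}$ for all $j$.
\end{itemize}
\end{customthm}

Part~(1) extends~\cite[Corollary~5.1]{FJM}. Its exponent cannot be lowered, by the finite rank examples of~\cite[Section~4.2]{FM}.

\section{Definably primitive permutation groups in $\dcf_{0,m}$}\label{sec:prim}

\noindent
We identify algebraic groups with their $\calU$-points and write $\overline A$ for the Zariski closure of $A$. Simple algebraic groups are centreless and split over $\Q$, so their points in an algebraically closed field form a simple group. We rely on three facts, for which~\cite[Section~2]{BCM} is a convenient source.

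\begin{fact}[{Pillay~\cite[Theorem~4.1 and Corollary~4.2]{Pillay}}]\label{embed}
Every definable group embeds definably in an algebraic group.
\end{fact}

For several derivations see also~\cite{PPR}. The disconnected case follows from the connected one by embedding $G$ in the wreath product $G^\circ\wr(G/G^\circ)$.

\begin{fact}[{Sit, Kolchin~\cite[Chapter~0, \S\S5 and 8]{Kolchin}}]\label{fields}
Every definable subfield $F$ of $\calU$ is, for some $\ell$, the field of constants of $m-\ell$ linearly independent commuting derivations in $\Span_\calU(\Delta)$. These extend to a commuting basis of $\Span_\calU(\Delta)$, with respect to which $\calU$ is again differentially closed.
\end{fact}

In particular $F$ is algebraically closed and contains $\calC$. It has Kolchin polynomial $\binom{t+\ell}{\ell}$, and $U(F)=\omega^\ell$ by~\cite{McGrail}. The letters $F,F',F_i$ always denote definable subfields of $\calU$.

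\begin{fact}[{Cassidy~\cite[Theorems~15 and 19]{Cassidy}}]\label{cassidy}
A Zariski-dense connected definable subgroup of a product $T_1\times\dots\times T_r$ of simple algebraic groups is conjugate to some $T_1(F_1)\times\dots\times T_r(F_r)$.
\end{fact}

The next lemma is well known; the argument goes back to Buium~\cite{Buium}.

\begin{lemma}\label{torsion}
A Zariski-dense definable subgroup $A$ of a connected commutative algebraic group $B$ contains all the torsion of $B$.
\end{lemma}

\begin{proof}
The $s$th prolongation $\tau_sB$ is a commutative algebraic extension of $B$ by a vector group, with a definable homomorphic section $\nabla$. Let $A_s=\overline{\nabla(A)}$. As $A$ is Kolchin closed, $A=\nabla^{-1}(A_s)$ for large $s$. By density $A_s$ projects onto $B$, so $\tau_sB/A_s$ is a vector group. Hence $B/A$, which embeds in it, is torsion-free.
\end{proof}

The following takes the place of linearisation in finite Morley rank.

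\begin{lemma}\label{linear}
Suppose $H\leq\GL_n(F)$ is irreducible and $A$ is an $H$-invariant definable subgroup of $F^n$. After a change of basis over $F$, there are $F'\subseteq F$ and a definable $F'$-subspace $B$ of $F$ such that $H\leq\GL_n(F')$ and $A=B^n$.
\end{lemma}

\begin{proof}
Consider the definable ring $R=\{x\in M_n(F):xA\subseteq A\}$. It contains $H$, so it spans $M_n(F)$ over $F$ by Burnside's theorem. Thus $R$ is prime, because $xRy=0$ implies $xM_n(F)y=0$. Its centre $F'$ consists of scalars, and so is a definable subring of $F$. The descending chain condition on the additive groups $z^jF'$ shows that $F'$ is a field. It is therefore algebraically closed.

By the Posner--Rowen theorem~\cite{Rowen}, a prime ring that satisfies a polynomial identity, and whose centre is a field, is a finite-dimensional central simple algebra. Hence $R\cong M_s(F')$ for some $s$. The surjection $R\otimes_{F'}F\to M_n(F)$ has simple domain and so is an isomorphism. Thus $s=n$, and by Skolem--Noether we may change basis so that $R=M_n(F')$. Using matrix units, every $M_n(F')$-submodule of $F^n$ is of the form $B^n$.
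\end{proof}

Now let $E$ be adjoint, with $E^\circ=T_1\times\dots\times T_r$. The automorphism group of $E^\circ$ is the semidirect product of $E^\circ$ with the finite group of automorphisms preserving a pinning. So $E=E^\circ\rtimes\Gamma$, where $\Gamma$ is a finite group of automorphisms defined over $\Q$. If $\bF=(F_1,\dots,F_r)$ is constant on the $\Gamma$-orbits of simple factors, we put
\[
E(\bF)=\big(T_1(F_1)\times\dots\times T_r(F_r)\big)\rtimes\Gamma .
\]

\begin{lemma}\label{dense}
\begin{itemize}
\item[(a)] If $t\in E^\circ$ and $tE(\bF')t^{-1}\subseteq E(\bF)$, then $t\in E(\bF)$ and $F_i'\subseteq F_i$ for all $i$.
\item[(b)] Every Zariski-dense definable subgroup of $E$ is $E^\circ$-conjugate to some $E(\bF)$.
\item[(c)] If $T,T'$ are simple and $T(F)$ is definably isomorphic to $T'(F')$, then $F=F'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Working in each factor, we may assume $E=T$ is simple. Conjugation by $t$ takes the Zariski-dense set $T(\calC)$ into $T(F)$, so it is defined over $F$. As $T$ is centreless, $t\in T(F)$. Then $T(F')\subseteq T(F)$, and a root subgroup shows that $F'\subseteq F$.

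(b) Let $G$ be the subgroup. By Fact~\ref{cassidy} we may assume $G^\circ=\prod_iT_i(F_i)$. By density, for each $\gamma\in\Gamma$ there is $t\in E^\circ$ with $t\gamma\in G$. So $t$ conjugates $\gamma G^\circ\gamma^{-1}=\prod_iT_i(F_{\gamma^{-1}i})$ to $G^\circ$. Applying~(a) to $E^\circ$ gives $t\in G^\circ$ and $F_{\gamma^{-1}i}\subseteq F_i$. Hence $\bF$ is constant on orbits and $G=E(\bF)$.

(c) By Fact~\ref{cassidy}, the graph of the isomorphism is not Zariski dense in $T\times T'$. Its closure projects onto both factors, and so is the graph of an isomorphism of algebraic groups. This is an isomorphism over $\Q$ followed by an inner automorphism. Now apply~(a) in both directions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $(G,S)$ be infinite and definably primitive, with point stabiliser $H$. Every nontrivial normal definable subgroup of $G$ is transitive, and hence infinite. Embed $G$ Zariski-densely in an algebraic group $E$.

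Suppose first that $G$ has a nontrivial abelian normal definable subgroup $A$. Then $A$ acts regularly, $G=A\rtimes H$, and the action of $H$ on $S$ is its action on $A$ by conjugation. Moreover, $A$ has no proper nontrivial $H$-invariant definable subgroup. So $A$ is connected. It is also torsion-free, since its $j$-torsion lies in that of $\overline A$, which is finite. By Lemma~\ref{torsion}, $\overline A$ is torsion-free and hence a vector group, on which $H$ acts linearly.

Let $V=\overline A/W$ be an irreducible quotient of this representation. As $A\not\subseteq W$, we have $A\cap W=0$. So $A$ embeds in $V$ and $H$ embeds in $\GL(V)$. Lemma~\ref{linear}, applied over $\calU$, gives $F$ and a basis in which $H\leq\GL_n(F)$ and $A=B^n$. Minimality of $A$ forces $\dim_FB=1$, and we may take $A=F^n$. Minimality also prevents $H$ from being reducible or conjugate into a smaller field. So $(G,S)$ is of type~(I).

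Now suppose there is no such $A$. Then $G$ meets every solvable normal algebraic subgroup of $E$ trivially, as one sees from its derived series. We may therefore factor out the largest solvable normal subgroup of $E^\circ$. The centraliser of $E^\circ$ is then finite, so it too meets $G$ trivially and can be factored out. Thus we may assume that $E$ is adjoint and, by Lemma~\ref{dense}(b), that $G=E(\bF)$.

If $H$ is Zariski dense, then Lemma~\ref{dense}(a,b) lets us conjugate within $G$ so that $H=E(\bF')$ with $F_i'\subseteq F_i$. Faithfulness gives $F_i'\neq F_i$ for every $i$. Maximality of $H$ then forces $\Gamma$ to have a single orbit on the simple factors, and $F_i'$ to be maximal in $F_i$. This is type~(III).

Assume finally that $M=\overline H$ is proper. We claim that all the $F_i$ are equal. Let $N_1,N_2$ be the products of the groups $T_i(F_i)$ over two distinct $\Gamma$-orbits. These are commuting transitive subgroups, so both are regular, and $H\cap N_1N_2$ is the graph of a definable isomorphism $N_1\to N_2$. This isomorphism matches the simple factors, so the claim follows from Lemma~\ref{dense}(c).

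Thus $G=E(F)$ and $M$ is defined over $F$. Maximality of $H$ gives $H=M(F)$ and the maximality of $M$. By faithfulness, $M$ contains no nontrivial normal subgroup of $E$. Suppose $M$ is finite. In characteristic zero the $E^\circ$-orbits on the variety of homomorphisms $M\to E$ are open, so each has a point over $\Q^{\mathrm{alg}}$. Hence $H$ is $G$-conjugate to a proper subgroup of $E(\calC)$, and maximality gives $F=\calC$. This is type~(II).

It remains to check that the listed actions are faithful and definably primitive. In type~(I), Lemma~\ref{linear} shows that $F^n$ has no proper nontrivial $H$-invariant definable subgroup, which suffices.

In type~(III), every nontrivial normal subgroup of $E(F)$ contains some $T_i(F)$, so the action is faithful. A definable group between $E(F')$ and $E(F)$ has the form $tE(F'')t^{-1}$, by Lemma~\ref{dense}(b). By Lemma~\ref{dense}(a), $t\in E(F'')$ and $F'\subseteq F''\subseteq F$. Hence $E(F')$ is maximal.

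In type~(II), faithfulness is clear. Suppose $L$ is definable and $M(F)\lneq L\leq E(F)$. Then $L$ is Zariski dense, so after conjugating within $E(F)$ we have $L=E(\bF')$ with $F_i'\subseteq F$. If $F=\calC$ we are done. Otherwise $M^\circ$ projects nontrivially to some $T_i$. Some matrix coordinate of $T_i$ then takes all but finitely many values of $F$ on the image of $M^\circ(F)$, whence $F_i'=F$. So $L$ contains $N(F)$, where $N$ is the product of the $\Gamma$-conjugates of $T_i$. Since $NM=E$, we get $L=E(F)$.
\end{proof}

\section{Base size}\label{sec:base}

\noindent
We first fix a way of measuring sets of infinite rank. For a finite tuple $a$ with Kolchin polynomial $\kappa_{a/k}$ over a differential field $k$, put
\[
d_\ell(a/k)=\lim_{t\to\infty}\frac{\ell!\,\kappa_{a/k}(t)}{t^\ell},
\qquad
u_\ell(a/k)=\sup\{n\in\mathbb N:\omega^\ell n\leq U(a/k)\}.
\]
By a \emph{dimension function} we mean one of the $d_\ell$ or $u_\ell$. Any such $\rho$ takes values in $\mathbb N\cup\{\infty\}$, vanishes on algebraic types, does not increase under extensions, and is preserved by nonforking extensions. It is also additive:
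\[
\rho(ab/k)=\rho(a/k\langle b\rangle)+\rho(b/k).
\]
For $d_\ell$ this comes from the exact sequence of K\"ahler differentials~\cite{Johnson}, and for $u_\ell$ from the Lascar inequalities.

For a definable set $Y$, let $\rho(Y)$ be the supremum of $\rho$ over the types in $Y$. If $Y\to Z$ is a definable surjection and $\rho$ has value $e$ on all fibres, then $\rho(Y)=e+\rho(Z)$. For a positive-dimensional variety $X$ over $F$ we have $\rho(X(F))=\rho(F)\dim X$. Note that $Y$ has $\Delta$-type $\ell$ and typical dimension $n>0$ exactly when $d_\ell(Y)=n$.

\begin{lemma}\label{small}
Suppose $F'\subsetneq F$ and $F$ has $\Delta$-type $\ell$. Then $d_\ell(F')=u_\ell(F')=0$, and $F$ has infinite transcendence degree over $F'$.
\end{lemma}

\begin{proof}
Let $\rho$ be $d_\ell$ or $u_\ell$, so that $\rho(F)=1$. As $F'$ is algebraically closed, $F$ contains a definable copy of $(F')^2$. Hence $\rho(F')=0$. If $F$ were algebraic over $F'(t)$ for a finite tuple $t$, additivity over parameters containing $t$ would give $\rho(F)=0$.
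\end{proof}

\begin{proposition}\label{algbase}
Let $E$ and $M$ be as in type~\textup{(II)}, and let $X=E/M$ have dimension $n$. Then $b(E(F),X(F))\leq n+2$.
\end{proposition}

\begin{proof}
We work over $F$. Since $E^\circ M=E$, the variety $X$ is irreducible. Let $x_0\in X$ be the base point.

Suppose $M$ is reductive, possibly finite. Then $X$ is affine. Let $\mathfrak m\subset F[X]$ be the ideal of $x_0$, and choose an $M$-stable complement $W$ to $\mathfrak m^2$ in $\mathfrak m$. As $\dim W=n$, there are points $x_1,\dots,x_n$ whose evaluation maps form a basis of $W^*$. An element fixing $x_0,\dots,x_n$ acts trivially on $W$. It therefore acts trivially on the completed local ring at $x_0$, and so on $X$. This gives a base of size at most $n+1$.

Otherwise $M$ has a nontrivial unipotent radical. By Borel--Tits (see~\cite[\S30.3]{Humphreys}), there is a proper parabolic subgroup $P$ of $E^\circ$ that is stable under every automorphism of $E^\circ$ preserving this radical. By maximality $M=N_E(P)$, so $X=E^\circ/P$. Fix a maximal torus $D\leq P$ and an inner product on the real span of the roots that is invariant under the Weyl group. Choose $\lambda$ so that the roots of $P$ are those $\alpha$ with $(\lambda,\alpha)\geq0$. The set $\Psi$ of roots $\beta$ with $(\lambda,\beta)>0$ has $n$ elements.

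We claim that $\Psi$ spans. Its span is stable under the reflections $s_\beta$ for $\beta\in\Psi$. It is also stable under the $s_\alpha$ with $(\lambda,\alpha)=0$, since these permute $\Psi$. So it is stable under the Weyl group. By faithfulness $P$ contains no simple factor of $E^\circ$, so $\Psi$ meets every irreducible component of the root system. The claim follows.

For $\beta\in\Psi$ put $x_\beta=s_\beta x_0$. We have $s_\beta\lambda=\lambda-c_\beta\beta$ with $c_\beta>0$. These vectors are distinct, and hence so are the points $x_\beta$. Let $Q\leq E$ be the pointwise stabiliser of $x_0$ and all the $x_\beta$. It contains $D$, and we show that $Q=D$.

Any root $\alpha$ occurring in the Lie algebra of $Q$ satisfies
\[
(\lambda,\alpha)\geq0\quad\text{and}\quad(s_\beta\lambda,\alpha)\geq0\ \text{ for all }\beta\in\Psi .
\]
If $\alpha\in\Psi$, this fails for $\beta=\alpha$. So $(\lambda,\alpha)=0$, and then $(\beta,\alpha)\leq0$ for all $\beta\in\Psi$. As $s_\alpha$ permutes $\Psi$, equality holds throughout, contradicting the claim. Thus $Q^\circ=D$.

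Any $q\in Q$ now normalises $D$ and $P$. So it permutes $\Psi$, and $x_\beta=qx_\beta=x_{q\beta}$. Hence $q$ fixes every $\beta\in\Psi$ and therefore centralises $D$. An automorphism of $E^\circ$ that is trivial on $D$ is conjugation by an element of $D$. As $E$ is adjoint, $q\in D$.

Finally, a torus acting faithfully on an irreducible variety has a point with trivial stabiliser. Adding such a point to our $n+1$ points gives a base.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Apply Theorem~\ref{A}, and let $\ell$ be the $\Delta$-type of $F$. In types~(I) and~(II), $S$ is the set of $F$-points of a variety, say of dimension $n$. So $d_\ell(S)=n$ and $U(S)=\omega^\ell n$. In type~(I), the zero vector and a basis form a base. Type~(II) is Proposition~\ref{algbase}.

In type~(III), put $n=\dim E$. Lemma~\ref{small} gives $d_\ell(S)=u_\ell(S)=n$. As $U(S)\leq U(G)=\omega^\ell n$, we get $U(S)=\omega^\ell n$. The same lemma provides $g\in E^\circ(F)$ that is a generic point of the variety $E^\circ$ over $F'$. Suppose $h\in E(F')$ fixes $gE(F')$, so that $h'=g^{-1}hg\in E(F')$. The equation $y^{-1}hy=h'$ is over $F'$, and so holds for all $y\in E^\circ$. Thus $h$ centralises $E^\circ$, and $h=1$. So $b(G,S)\leq2$.
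\end{proof}

\subsection{An aside on imprimitive binding groups}
Here and in Section~\ref{sec:orth} we use the Kolchin--Ostrowski theorem~\cite{KO}.

\begin{fact}\label{ko}
Let $K\subseteq L$ be ordinary differential fields of characteristic zero with the same constants. If elements of $L$ with derivatives in $K$ are algebraically dependent over $K$, then some nontrivial linear combination of them, with constant coefficients, lies in $K$.
\end{fact}

\begin{example}
Let $m=1$ and $k=\Q(z)\langle e\rangle$, where $\delta z=1$ and $e$ is differentially transcendental. For $s\geq1$, consider the following system of order two and degree two:
\[
\delta t=t^2,\qquad \delta x=stx+e,\qquad t\neq0 .
\]
Its solutions are given by $t=1/(c-z)$, with $c\in\calC$, and $\delta((c-z)^sx)=(c-z)^se$. Choose $I_j$ with $\delta I_j=z^je$ for $0\leq j\leq s$. Expanding $(c-z)^s$ and letting $c$ vary, we see that the solutions together generate $k(\calC)(I_0,\dots,I_s)$ over $k(\calC)$. In particular the system is $\calC$-internal.

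For nonzero $P\in\calC[z]$, the element $Pe$ is not a derivative in $\calC(z)\langle e\rangle$, because the derivative of an element outside $\calC(z)$ has positive order in $e$. So the $I_j$ are algebraically independent over $k(\calC)$, by Fact~\ref{ko}. A single solution contributes transcendence degree at most one, while a base for the binding group generates all solutions over $k(\calC)$. Every base therefore has at least $s+1$ elements.
\end{example}

\section{Generically multiply transitive permutation groups}\label{sec:mt}

\noindent
In this section $G$ is connected. Recall that $S$ then carries a unique $G$-invariant global type, its \emph{generic type}. Over given parameters it is realised by $ga$, where $a\in S$ and $g\in G$ is generic over $a$, and it maximises $U$ and every dimension function. A definable subset is \emph{generic} if it contains this type. Equivalently, finitely many of its translates cover $S$.

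The finitely many global types of maximal Morley rank in $S$ are invariant, by connectedness. When $(G,S)$ is a differential-algebraic action, so is the Kolchin-generic type. By uniqueness all these types coincide. Now apply this to $G^\mu$ acting on $S^\mu$. We find that the following are equivalent for a $G$-orbit in $S^\mu$: it is Kolchin dense; its complement has smaller Morley rank than $S^\mu$; it contains every tuple of $\mu$ independent generic points. So the two notions of generic $\mu$-transitivity in~\cite{FJM} agree.

Generic $\mu$-transitivity passes to quotients and to smaller $\mu$. If $\mu\geq2$, it implies that a point stabiliser has a generic orbit on $S$.

\begin{fact}[{Freitag--Moosa~\cite[Section~6]{FM}}]\label{acf}
Over an algebraically closed field of characteristic zero, let a connected algebraic group act faithfully and transitively on a variety $X$ of dimension $e>0$. If there is a Zariski-dense orbit on $X^{e+2}$, then the action is isomorphic to that of $\PGL_{e+1}$ on $\PP^e$.
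\end{fact}

In infinite rank a proper definable subgroup need not lie in a maximal one, so we cannot simply pass to a primitive quotient and quote Theorem~\ref{A}. Instead we use generic $2$-transitivity to construct an algebraic quotient directly.

\begin{proposition}\label{quotient}
Suppose $(G,S)$ is connected, infinite and generically $\mu$-transitive, with $\mu\geq2$. Then it has a quotient whose underlying set is $X(F)$, for some $F$ and some irreducible variety $X$ over $F$ of dimension $e\geq\max(1,\mu-2)$. If $e=\mu-2$, this quotient is $\PGL_{e+1}(F)$ acting on $\PP^e(F)$.
\end{proposition}

\begin{proof}
We may replace $(G,S)$ by any quotient with more than one point. In particular we may pass to the orbit space of an intransitive normal definable subgroup. We write $H$ for the point stabiliser at each stage. Embed $G$ Zariski-densely in a connected algebraic group, and let $R$ be the largest solvable normal subgroup of the latter.

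\emph{Case 1: $G\cap R$ is transitive.} Intersect $G$ with the derived series of $R$, and pass to the orbit space of the first intransitive term. Now $G$ has a transitive abelian normal definable subgroup $A$. So $G=A\rtimes H$ and $S=A$. Both $A$ and $H$ are connected, and $H$ has a generic orbit on $A$.

Embed this new $G$ in an algebraic group. Then $H$ has a Zariski-dense orbit on $\overline A$. The quotient of $\overline A$ by its maximal vector subgroup is a semiabelian variety. The connected group $H$ fixes its torsion points, which are dense, and so acts trivially on it. Since there is a dense orbit, this semiabelian variety is trivial, and $\overline A$ is a vector group.

Replace $A$ by its image in an irreducible quotient of the representation $\overline A$. This image is Zariski dense, so it is nonzero. By Lemma~\ref{linear} we may assume that $H\leq\GL_e(F)$ and $A=B^e$, for a nonzero definable $F$-subspace $B$ of $\calU$. Choose $v\in A$ whose $H$-orbit is generic, and let $B_0$ be the $F$-span of its coordinates. Then $Hv\subseteq B_0^e$, so $B=B_0$ by connectedness of $A$.

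Thus $B$ is finite-dimensional over $F$, and there is a definable $F$-linear surjection $B\to F$. Applying it in each coordinate gives the quotient $F^e$, on which $G$ acts by affine maps. The affine group has dimension $e(e+1)$ and has a Zariski-dense orbit on $\mu$-tuples. Hence $e\geq\mu-1$.

\emph{Case 2: $G\cap R$ is intransitive.} Pass to its orbit space. By Fact~\ref{cassidy}, $G$ is now a finite product of simple groups $T_i(F_i)$. Passing to further orbit spaces, we may assume that each factor is transitive. If there were more than one factor, then $T_1(F_1)$ would be regular, and $H$ would act on $S\cong T_1(F_1)$ by inner automorphisms. This is impossible, since no conjugacy class of $T_1$ is Zariski dense.

So $G=T(F)$ with $T$ simple. Let $\ell$ be the $\Delta$-type of $F$. If $H$ were Zariski dense, Lemma~\ref{dense} would make it conjugate to $T(F')$ with $F'\subsetneq F$. Then $d_\ell(H)=0<d_\ell(S)$ by Lemma~\ref{small}, and $H$ could have no generic orbit. Hence $\overline H$ is a proper algebraic subgroup of $T$, defined over $F$.

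Put $X=T/\overline H$ and $e=\dim X>0$. Then $X(F)$ is a quotient of $S$, and $T$ acts faithfully on $X$ with a Zariski-dense orbit on $X^\mu$. If $\mu\geq e+2$, then Fact~\ref{acf} over $F$ identifies this action with that of $\PGL_{e+1}$ on $\PP^e$. In that case $\mu=e+2$, because $\dim\PGL_{e+1}=e(e+2)$.
\end{proof}

The next theorem contains both parts of Theorem~\ref{C}. Its centraliser argument is modelled on the proof in~\cite{CS} that, in a strongly connected group, normal subgroups of smaller $\Delta$-type are central.

\begin{theorem}\label{bc}
Let $\rho$ be a dimension function, and let $(G,S)$ be a connected permutation group with $0<n=\rho(S)<\infty$. Assume that $\rho(S')>0$ for every quotient $S'$ with more than one point. If $(G,S)$ is generically $(n+2)$-transitive, then it is definably isomorphic to $\PGL_{n+1}(F)$ acting on $\PP^n(F)$, for some $F$ with $\rho(F)=1$.
\end{theorem}

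\begin{proof}
Let $\pi:S\to X(F)$ be given by Proposition~\ref{quotient} with $\mu=n+2$. Then $e=\dim X\geq n$, while $0<e\,\rho(F)\leq n$. So $e=n$ and $\rho(F)=1$. Hence the quotient is $\PGL_{n+1}(F)$ acting on $\PP^n(F)$, and $\rho$ vanishes on the fibres of $\pi$. It remains to show that $\pi$ is injective.

Let $K$ be the kernel of the action on $\PP^n(F)$. By the descending chain condition, $(G,S)$ has a finite base. Evaluating on it embeds $K$ in a finite product of fibres of $\pi$, so $\rho(K)=0$. The normal subgroup $Z=C_G(K)$ is the centraliser of finitely many elements $k_1,\dots,k_s\in K$. The map $gZ\mapsto(gk_ig^{-1})_i$ embeds $G/Z$ in $K^s$, so $\rho(G/Z)=0$. The space of $Z$-orbits on $S$ is an image of $G/Z$, and so by hypothesis is a single point. Thus $K$ commutes with a transitive group, and therefore acts freely on $S$.

Now suppose $\pi(a)=\pi(b)$. Choose $g\in G$ generic over $a,b$, and then choose $a_2,\dots,a_{n+2}\in S$ independent and generic over $a,b,g$. Both
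\[
(ga,a_2,\dots,a_{n+2})\quad\text{and}\quad(gb,a_2,\dots,a_{n+2})
\]
are generic in $S^{n+2}$, so some $h\in G$ takes the first tuple to the second. The two tuples have the same image under $\pi$, and that image is a projective frame. Hence $h\in K$. But $h$ fixes $a_2$, so $h=1$ and $a=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
In case~(1) take $\rho=d_\ell$. By strong connectedness, $S$ and all its quotients with more than one point have $\Delta$-type $\ell$. So $\rho(S)=n$ and Theorem~\ref{bc} applies.

In case~(2) take $\rho=u_\ell$. If $S'$ is a quotient with $\rho(S')=0$, then the fibres of $S\to S'$ have Lascar rank at least $\omega^\ell n$. The Lascar inequality gives $\omega^\ell n+U(S')\leq U(S)=\omega^\ell n$. So $S'$ is finite, and hence is a point. Again Theorem~\ref{bc} applies.

In both cases $\rho(F)=1$ says that $F$ has $\Delta$-type $\ell$, and Fact~\ref{fields} gives the stated description of $F$.
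\end{proof}

\begin{remark}\label{rem:span}
One cannot replace $\Span_\calU(\Delta)$ by $\Span_\calC(\Delta)$ in Theorem~\ref{C}. Let $m=2$ and $F=\ker(\delta_1+t\delta_2)$, with $t\notin\calC$. The group $\PGL_{n+1}(F)$ has $\Delta$-type $1$. It is strongly connected because, being simple, it embeds in a finite power of each of its nontrivial coset spaces. By Lemma~\ref{dense}(c), it is not definably isomorphic to $\PGL_{n+1}(F')$ for any $F'\neq F$. Finally, no nonzero element of $\Span_\calC(\Delta)$ vanishes on $F$, as otherwise $F=\calC$.
\end{remark}

\begin{remark}
Mere connectedness does not suffice in Theorem~\ref{C}(1). Let $S=\calC^j\times\calU$, which has typical dimension $1$. Consider the maps $(x,y)\mapsto(\gamma(x),y+f(x))$, where $\gamma$ is an affine transformation of $\calC^j$ and $f$ is a polynomial over $\calU$ of degree at most one. They form a connected group that is transitive on the $(j+1)$-tuples whose $x$-coordinates are affinely independent. So it is generically $(j+1)$-transitive.
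\end{remark}

\section{Nonorthogonality in infinite rank}\label{sec:orth}

\noindent
Let $k$ be an algebraically closed differential field. A type over $k$ is \emph{weakly orthogonal} to a $k$-definable set $Y$ if its realisations are independent over $k$ from all finite tuples in $Y$. It is \emph{orthogonal} to $Y$ if the same holds for all its nonforking extensions. For two types, $\perp^w$ and $\perp$ are defined in the same way, using realisations of the second type and of its nonforking extensions. We refer to~\cite{GST} for internality and binding groups.

\begin{lemma}\label{coeff}
If $c\in\acl(ka)$ and $U(c/k)=\omega^\ell e$, then the coefficient of $\omega^\ell$ in $U(a/k)$ is at least $e$.
\end{lemma}

\begin{proof}
We have $U(a/kc)+\omega^\ell e\leq U(a/k)\leq U(a/kc)\oplus\omega^\ell e$. The two outer ordinals have the same terms of exponent at least $\ell$, so $U(a/k)$ has these terms too.
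\end{proof}

This gives a bound on generic transitivity that needs no hypothesis on the form of the rank.

\begin{corollary}
If $(G,S)$ is connected, infinite and generically $\mu$-transitive, then some coefficient of $U(S)$ is at least $\mu-2$.
\end{corollary}

\begin{proof}
We may assume $\mu\geq2$. A generic point of the quotient $X(F)$ in Proposition~\ref{quotient} has rank $\omega^\ell\dim X$, where $\ell$ is the $\Delta$-type of $F$. Apply Lemma~\ref{coeff}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}\textup{(1)}]
By~\cite[7.4.6]{GST}, there is a $k$-definable function $f$ such that $p'=f(p)$ is nonalgebraic and $Y$-internal. Suppose $p^{(\mu)}$ is weakly orthogonal to $Y$, with $\mu\geq2$. Then so is $(p')^{(\mu)}$.

Let $G$ be the binding group of $p'$ relative to $Y$. It is $k$-definable, by $\omega$-stability. Weak orthogonality makes it transitive on the set $S$ of realisations of $p'$, which is therefore definable, and also on the realisations of $(p')^{(\mu)}$. The finitely many $G^\circ$-orbits in these two sets are definable over $\acl(k)=k$, so $G^\circ$ is transitive on both. Since $S$ isolates $p'$, this is the generic type of $S$ over $k$. Hence $(G^\circ,S)$ is generically $\mu$-transitive.

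Proposition~\ref{quotient} gives a quotient $\pi:S\to X(F)$ with $\dim X\geq\mu-2$, defined over some $k'\supseteq k$. Let $a$ realise the nonforking extension of $p$ to $k'$. Then $\pi(f(a))$ is generic in $X(F)$, so it has rank $\omega^\ell\dim X$ over $k'$ for some $\ell$. By Lemma~\ref{coeff}, $\mu-2\leq N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}\textup{(2)}]
If $r,r'>0$, then both types have a differentially transcendental coordinate. We can choose realisations that share this coordinate, so already $p\not\perp^wq$. We may therefore assume that $r'=0$.

Choose $a\models p$, $b\models q$ and a finite tuple $v$, such that $a$ and $b$ are each independent from $v$ over $k$ but are dependent over $kv$. Let $c$ be the canonical base of $\tp(vb/\acl(ka))$. Then $c\in\acl(ka)$, and $c$ forks with $b$ over $kv$. So $\tp(c/k)\not\perp q$.

Moreover, $c$ is definable over a finite Morley sequence $(v_ib_i)_i$ in $\tp(vb/\acl(ka))$. The tuple $(v_i)_i$ is independent from $a$ over $k$, and hence from $c$. As each $b_i$ has finite rank, $U(c/k)$ is finite. By Lemma~\ref{coeff}, $U(c/k)\leq n$. The finite rank case~\cite[Theorem~D]{FJM} now gives $\tp(c/k)^{(n+3)}\not\perp^wq^{(n'+3)}$. Since $c\in\acl(ka)$, it follows that $p^{(n+3)}\not\perp^wq^{(n'+3)}$.
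\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}\textup{(3)}]
Let $b=(b_0,\dots,b_{s-1})$ be $\Delta$-algebraically independent, and let $k$ be the algebraic closure of $\Q\langle b\rangle$. Put $F=\ker\delta_1$ and
\[
Y=\Big\{(t,x):t\in\calC,\ \delta_1x=\sum_{i<s}b_it^i\Big\}.
\]
If $\delta_1y_i=b_i$ for $i<s$, then $(t,f)\mapsto(t,f+\sum_iy_it^i)$ is an isomorphism from $\calC\times F$ onto $Y$. So $Y$ is irreducible, and its Kolchin-generic type $p$ over $k$ has rank $\omega^{m-1}+1$. This type is nonorthogonal to the generic type $q$ of $F$, which has rank $\omega^{m-1}$.

We claim that any tuple $z$ with $\delta_1z=b$ is independent over $k$ from every finite tuple in $F$. Let $\theta$ range over the monomials in $\delta_2,\dots,\delta_m$. The elements $\theta z_i$ generate $k\langle z\rangle$ as a field over $k$, so it suffices to show that they are algebraically independent over the compositum $kF$. If they are not, then Fact~\ref{ko} for $\delta_1$ shows that some nontrivial $F$-linear combination of the $\theta b_i$ equals $\delta_1g$, with $g\in kF$. Taking a trace, we may assume $g\in F\langle b\rangle$.

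The $\delta_1$-constants of $\Q\langle b\rangle$ are $\Q$, so $\Q\langle b\rangle$ is linearly disjoint from $F$ over $\Q$. Hence the $\theta b_i$ are differential indeterminates over $F$ with respect to $\delta_1$. But then $\delta_1g$ is either zero or of positive order in these indeterminates. This contradiction proves the claim.

Now let $(t_h,x_h)_{h\leq s}$ realise $p^{(s)}$, and let $f$ be any realisation of $q^{(j)}$. The $t_h$ are distinct constants, so there is a unique tuple $z$ with $x_h=\sum_{i<s}z_it_h^i$ for all $h$, and it satisfies $\delta_1z=b$. Write $t=(t_1,\dots,t_s)$. By the claim, $z$ is independent from $(t,f)$ over $k$. Also $f$ is independent from $t$ over $k$. Indeed, $U(f/k)\leq U(f/kt)\oplus U(t/k)$, where $U(f/k)=\omega^{m-1}j$ is a limit ordinal and $U(t/k)$ is finite. By transitivity, $f$ is independent from $(t,z)$, and hence from $(t_h,x_h)_{h\leq s}$. Thus $p^{(s)}\perp^wq^{(j)}$.
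\end{proof}

\end{document}
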